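\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\k}{\Bbbk}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tR}{\widetilde R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
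\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\init}{in}

\begin{document}
\title[Quot schemes of points on plane branches]{Quot schemes of points on plane branches:\\ affine pavings and odd cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jiang and Oblomkov cut the punctual Quot scheme of $\k[\![T]\!]^n$ over a torus knot singularity into affine cells. We construct a filtered affine paving, in every rank and over every field, for all plane branches with two generators whose valuations have greatest common divisor at most $2$. We also prove that the integral cohomology is even and torsion-free for every complex branch that one weighted blow-up turns into a smooth point or a double point. This class contains branches with three Puiseux pairs.

We then show that the paving theorem is false for free modules. If $R=\k[\![T^a,T^b]\!]$ with $a,b\geq14$ coprime, then $\Quot_m(R^n)$ has odd cohomology for all large $m$ and $n$.
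\end{abstract}
\maketitle

\section{Introduction}

Let $\k$ be a field and let $v$ be the valuation of $\tR=\k[\![T]\!]$. A \textbf{plane branch} is a subalgebra $R=\k[\![x,y]\!]\subseteq\tR$ of finite codimension, where $x,y\in T\tR$ have leading coefficient $1$. We study the reduced \textbf{punctual Quot scheme}
\[
\Quot^R_m(M)=\{L\subseteq_R M:\dim_\k M/L=m\},\qquad M=\tR^n\text{ or }R^n.
\]
An \textbf{affine paving} will always mean a finite filtration by closed subsets whose successive differences are affine spaces.

In rank one, $\Quot^R_m(\tR)$ is the Jacobian factor of $R$ when $m$ is large. It was paved by Lusztig--Smelt \cite{LS} and Piontkowski \cite{Pio} for one Puiseux pair, by Piontkowski for the Puiseux characteristics $(4;2b,s)$, $(6;8,s)$ and $(6;10,s)$, and by Gorsky--Mazin--Oblomkov \cite{GMO} for $(da;db,db+1)$. In higher rank, Huang, Jiang and Oblomkov \cite[Theorems 1.1 and 1.2]{HJO} treat $R=\k[\![T^a,T^b]\!]$. They partition $\Quot^R_m(\tR^n)$ into locally closed affine spaces, without a filtration, and compute its motive. Oblomkov \cite{O1,O2} has since computed the motive for every plane branch. His recursion involves subtraction, so it gives neither cells nor Betti numbers.

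To state our results, write $v(x)=da$ and $v(y)=db$ with $\gcd(a,b)=1$. Choose $a',b'$ with $ab'-a'b=1$, and put
\[
u=x^{b'}y^{-a'},\qquad w=y^ax^{-b}-1,\qquad R'=\k[\![u,w]\!],\qquad e=v(w)\leq\infty.
\]
Then $v(u)=d$ and
\begin{equation}\label{eq:xy}
x=u^a(1+w)^{a'},\qquad y=u^b(1+w)^{b'}.
\end{equation}
Thus $R'\supseteq R$ is the strict transform of $R$ under a weighted blow-up. Its multiplicity is $\min(d,e)$.

\begin{theorem}\label{thm:paving}
Let $R$ be a plane branch over any field with $d\leq2$. Then $\Quot^R_m(\tR^n)$ has an affine paving for all $m,n\geq0$.
\end{theorem}

\begin{theorem}\label{thm:even}
Let $R$ be a complex plane branch with $\min(d,e)\leq2$. For all $m,n\geq0$, the integral cohomology of $\Quot^R_m(\tR^n)$ is torsion-free and vanishes in odd degrees, and $H^{2i}$ has Hodge type $(i,i)$.
\end{theorem}

In characteristic zero, Theorem~\ref{thm:paving} covers every branch with Puiseux characteristic $(a;b)$ or $(2a;2b,s)$. Theorem~\ref{thm:even} adds $(da;db,db+1)$, $(da;db,db+2)$ and $(da;db,db+2,s)$. So every rank one family listed above has even cohomology in all ranks. For these branches, Theorem~\ref{thm:even} proves the purity of $\Quot^R_m(\tR^n)$ predicted in \cite[Conjecture 1.12]{HJO}.

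By \cite[Theorems 1.1 and 1.2]{O2}, there is a polynomial $P_{R,n}\in\Z[q,t]$ such that $P_{R,n}(\mathbb L,t)$ is the motivic generating function of the \textbf{extension fibers}
\[
E_m=\{L\in\Quot^R_m(\tR^n):\tR L=\tR^n\},
\]
and $P_{R,n}(\mathbb L,t)/\prod_{i<n}(1-\mathbb L^it)$ is that of the Quot schemes. Conjecture P of \cite{O1} asserts that $P_{R,n}(q,1)$ has nonnegative coefficients.

\begin{corollary}\label{cor:betti}
Under the hypothesis of Theorem~\ref{thm:even}, $P_{R,n}(q,t)$ has nonnegative coefficients, and
\[
\sum_{m,i}b_{2i}\bigl(\Quot^R_m(\tR^n)\bigr)q^it^m=\frac{P_{R,n}(q,t)}{(1-t)(1-qt)\cdots(1-q^{n-1}t)}.
\]
\end{corollary}

The main case left open in \cite{HJO}, and not treated in \cite{O2}, is the free module. For a torus knot singularity the Hilbert schemes $\Quot_m^R(R)$ are paved \cite{ORS}, and for $a=2$ the motive of $\Quot_m^R(R^n)$ is known \cite{HJ}. One would therefore hope to pave $\Quot_m^R(R^n)$ for all torus knots. This is impossible.

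\begin{theorem}\label{thm:free}~
\begin{enumerate}
\item If $R$ is a plane branch of multiplicity at most $2$, then $\Quot^R_m(R^n)$ has an affine paving for all $m,n\geq0$.
\item Let $a,b\geq14$ be coprime. There is $N=N(a,b)$ with the following property. For every algebraically closed field $\k$ and all $m,n\geq N$, the variety $\Quot^R_m(R^n)$ for $R=\k[\![T^a,T^b]\!]$ has nonzero $\ell$-adic cohomology in some odd degree. In particular it has no affine paving.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) does not exclude an unfiltered partition into affine spaces, and it does not decide whether the point count is a polynomial. See \S\ref{sec:further}.
\end{remark}

\section{Definitions and notation}

A \textbf{stratification} is a finite filtration by closed subsets, and its strata are the successive differences. The joint level sets of finitely many semicontinuous functions form a stratification. A locally closed union of cells of a paving is paved. By the Quillen--Suslin theorem, a vector bundle over an affine space is an affine space.

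A complex variety is \textbf{even} if $H^*_c(-,\Z)$ is torsion-free and vanishes in odd degrees, and $H_c^{2i}$ has type $(i,i)$. A variety with even strata is even, and so is a locally trivial $\A^r$-bundle over an even variety.

Fix coprime $a,b\geq 1$ and grade the polynomial ring $S=\k[x,y]$ by $\deg x=a$ and $\deg y=b$. Let $U$ be a finite-dimensional vector space with a nilpotent operator $w$. Formula \eqref{eq:xy} makes $U[u^{\pm1}]$ a graded $S$-module. A \textbf{cylindric flag} in $U$ is a graded $S$-submodule
\[
V=\bigoplus_i V_iu^i\subseteq U[u^{\pm1}],\qquad V_i=0\ (i\ll0),\quad V_i=U\ (i\gg0).
\]
Its dimension vector is $\bn=(\dim V_i)_i$. It is a finite free $\k[x]$-module with $V[x^{-1}]=U[u^{\pm1}]$. When $w=0$, the submodule condition reads $V_i\subseteq V_{i+a}\cap V_{i+b}$.

We call $V$ \textbf{generating} if $V_i=0$ for $i<0$ and $V_0+wU=U$. Let $\cH_\bn(U)$ be the scheme of generating flags with dimension vector $\bn$.

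\section{Main ingredients}

The positive and the negative results start from the same duality. For cylindric flags $V'$ in $U'$ and $V''$ in $U''$, put $W'=U'[u^{\pm1}]/V'$ and
\[
\partial_r:\Hom_{\k[x]}(V'',W')_r\longrightarrow\Hom_{\k[x]}(V'',W')_{r+b},\qquad\phi\longmapsto y\phi-\phi y .
\]
The kernel of $\partial_r$ is $\Hom_S(V'',W')_r$.

\begin{theorem}\label{thm:duality}
As $V'$ and $V''$ vary with fixed dimension vectors, $\partial_r$ is a map of vector bundles. The kernel of its transpose is $\Hom_S(V',V'')_{-r-a-b}$.
\end{theorem}

This duality shows that the fibers of $L\mapsto R'L$ are stratified by affine bundles over the spaces $\cH_\bn(U)$. For torus knots $w=0$, and these are the projective poset flag varieties of \cite{HJO}. In general they are not proper, and rescaling $w$ does not act on them, because \eqref{eq:xy} involves $1+w$. The next result overcomes this difficulty.

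\begin{theorem}\label{thm:H}
If $w^2=0$ on $U$, then $\cH_\bn(U)$ has an affine paving. If $\k=\C$, then $\cH_\bn(U)$ is even for every nilpotent $w$.
\end{theorem}

For free modules the obstruction spaces in Theorem~\ref{thm:duality} need not vanish. A Fourier transform turns them into spaces of nested pairs of cylindric flags, and such spaces can be impure.

\begin{theorem}\label{thm:pairs}
Let $a,b\geq14$, $U=\Fq^3$ and $w=0$. There are dimension vectors $\bn',\bn''$, independent of $q$, such that the projective variety $\cW$ of nested cylindric flags $V'\subseteq V''$ in $U$ with these dimension vectors has impure cohomology.
\end{theorem}

The degree-by-degree lifting in \S\ref{sec:duality} is the method of \cite[\S6]{HJO}. Its extension to the map $L\mapsto R'L$ by a residue pairing is due to Oblomkov \cite[Proposition 5.8 and Theorem 5.10]{O2}. So is the description of the flags over a fixed generating subspace as a graded Quot scheme \cite[\S\S4, 6]{O2}, of which Lemma~\ref{lem:planar} is a variant. We include short proofs of the forms that we need. The new steps are Theorems~\ref{thm:H} and~\ref{thm:pairs} and the argument of \S\ref{sec:free}.

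\section{Lifting graded flags and proof of Theorem~\ref{thm:duality}}\label{sec:duality}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
In a family, $V'$ and $V''$ are locally graded free over $\mathcal O[x]$, which gives the first claim. We have
\[
\Hom_{\k[x]}(V'',W')=\Hom_{\k[x]}(V'',V')\otimes_{\k[x]}\k[x^{\pm1}]/\k[x].
\]
Hence the coefficient of $x^{-1}$ in $\operatorname{tr}(\phi\xi)$ is a perfect pairing between $\Hom_{\k[x]}(V'',W')_s$ and $\Hom_{\k[x]}(V',V'')_{-s-a}$. Under it, the transpose of $\partial_r$ is $\xi\mapsto\xi y-y\xi$ on $\Hom_{\k[x]}(V',V'')_{-r-a-b}$.
\end{proof}

\begin{corollary}\label{cor:acyclic}
Let $V$ be generating and $W=U[u]/V$. For $r\geq0$, the Koszul complex
\[
C^\bullet_r:\quad\Hom_\k(V,W)_r\to\Hom_\k(V,W)_{r+a}\oplus\Hom_\k(V,W)_{r+b}\to\Hom_\k(V,W)_{r+a+b}
\]
of the operators $[x,-]$ and $[y,-]$ has $H^1=H^2=0$. Moreover, $\cH_\bn(U)$ is smooth.
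\end{corollary}
\begin{proof}
An endomorphism of $V$ of negative degree kills $V_0$. Its extension to $U[u^{\pm1}]$ commutes with $x^{\pm1}$ and $y^{\pm1}$, hence with $u$ and $w$. It is therefore zero, since $V_0$ generates $U$ under $w$. So $\partial_r$ is onto for $V'=V''=V$ and $r\geq0$.

Because $V$ is free over $\k[x]$, the operator $[x,-]$ is onto, with kernel $\Hom_{\k[x]}(V,W)$. Thus $C_r^\bullet$ is quasi-isomorphic to the two-term complex $\partial_r$.

The graded $\k[x]$-submodules with dimension vector $\bn$ form a product of partial flag varieties. In it, $\cH_\bn(U)$ is open in the zero scheme of the section $y$ of the bundle $\Hom_{\k[x]}(V,W)_b$. The derivative of this section is $\partial_0$, which is onto.
\end{proof}

Let $Y$ parametrize a family of $R'$-submodules $\Lambda\subseteq\tR^n$ of fixed finite colength, with a trivialization $\Lambda/u\Lambda\simeq U$ that commutes with $w$. For an $R$-submodule $L\subseteq\Lambda$ of finite colength, let $\init(L)$ be its associated graded for the filtration $u^i\Lambda$. This is a cylindric flag in $U$. By Nakayama's lemma, it is generating if and only if $R'L=\Lambda$.

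\begin{proposition}\label{prop:lift}
Over any affine subvariety of $Y\times\cH_\bn(U)$, the variety of triples $(\Lambda,V,L)$ with $\init(L)=V$ is a tower of vector bundles pulled back from the base. Their ranks depend only on $\bn$.
\end{proposition}
\begin{proof}
Choose $k$ with $n_i=\dim U$ for $i\geq k$. Then $L\supseteq u^k\Lambda$, and we work modulo $u^k$. Over an affine base we may identify $\Lambda/u^k\Lambda$ with $U[u]/(u^k)$ as a filtered bundle, and choose a graded complement $W$ to $V$. The operators $x,y$ then have leading terms \eqref{eq:xy}, of degrees $a,b$.

The subspaces with initial space $V$ are the graphs $(1+\phi)V$, where $\phi=\sum_{r>0}\phi_r$ and $\phi_r\in C^0_r$. For $z=x,y$ write, with respect to $V\oplus W$,
\[
(1+\phi)^{-1}z(1+\phi)=\begin{pmatrix}\alpha_z&*\\ \rho_z&\beta_z\end{pmatrix}.
\]
The graph is an $R$-module if and only if $\rho_x=\rho_y=0$. Let $\rho^{(r)}\in C^1_r$ consist of the components of $\rho_x,\rho_y$ of degrees $r+a,r+b$. Then $\rho^{(0)}=0$, and $\rho^{(r)}$ is the coboundary of $\phi_r$ plus a regular function of the base point and $\phi_1,\dots,\phi_{r-1}$.

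The identity $xy=yx$ gives
\[
\beta_x\rho_y-\rho_y\alpha_x=\beta_y\rho_x-\rho_x\alpha_y.
\]
If $\rho^{(s)}=0$ for $s<r$, its part of degree $r+a+b$ says that $\rho^{(r)}$ is a cocycle. By Corollary~\ref{cor:acyclic}, the solutions $\phi_r$ of $\rho^{(r)}=0$ then form a torsor under the vector bundle $H^0(C^\bullet_r)$. The torsor is trivial because the previous stage is affine.
\end{proof}

\section{Generating flags and proof of Theorem~\ref{thm:H}}

Let $\m=(x,y)\subset S$. For $\mu\geq1$, let $D_\mu$ be the part of nonnegative degree of $H^2_\m(S)(-\mu ab)$. It has the basis $x^{-i}y^{-j}$ with $i,j\geq1$ and $ia+jb\leq\mu ab$.

\begin{lemma}\label{lem:planar}
Let $U=A\oplus wU$ and $r=\dim A$. Then $U[u]/SA\simeq\bigoplus_{j=1}^rD_{\mu_j}$ as graded $S$-modules, where the multiset of the $\mu_j$ is determined by
\begin{equation}\label{eq:krylov}
\dim(A+wA+\dots+w^iA)=\sum_j\min(\mu_j,i+1)\qquad(i\geq0).
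\end{equation}
\end{lemma}
\begin{proof}
Put $S^\circ=\k[x^b,y^a]$. Since $y^a=(1+w)x^b$, the part of degree $iab$ of $S^\circ A$ is $x^{bi}(A+\dots+w^iA)$. The $S^\circ$-module $S^\circ A$ is torsion and $x^b$ is injective on it. So it has a resolution
\[
0\to\bigoplus_{j=1}^rS^\circ(-\mu_jab)\to S^\circ\otimes A\to S^\circ A\to0,
\]
which gives \eqref{eq:krylov}. The monomials $x^iy^j$ with $0\leq i<b$ and $0\leq j<a$ are a basis of $S$ over $S^\circ$. They act invertibly, and their degrees represent each class modulo $ab$ once. Hence tensoring with $S$ gives a resolution of $SA$, and $SA$ agrees with $U[u^{\pm1}]$ in large degrees. It follows that
\[
U[u^{\pm1}]/SA=H^1_\m(SA)=\ker\Bigl(\bigoplus_jH^2_\m(S)(-\mu_jab)\to H^2_\m(S)\otimes A\Bigr).
\]
The last module lives in negative degrees, and the lemma follows.
\end{proof}

Write $\cH=\cH_\bn(U)$. Let $A$ be spanned by generators of the Jordan blocks of $w$, so that $U=\bigoplus_iw^iA$. Put
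\[
\mathcal P=\{(c,V)\in\Hom(A,wU)\times\cH:(1+c)A\subseteq V_0\},\qquad\cQ=\{V\in\cH:A\subseteq V_0\}.
\]
The map $\mathcal P\to\cH$ is a torsor under the vector bundle $\Hom(A,V_0\cap wU)$, so $\mathcal P$ is smooth. The map $\pi:\mathcal P\to\Hom(A,wU)$ is projective, because $(1+c)A\subseteq V_0$ already implies $V_0+wU=U$. Its fiber over $c$ parametrizes the graded submodules of $U[u]/S(1+c)A$ with a fixed Hilbert function.

In particular, $\cQ=\pi^{-1}(0)$ parametrizes graded submodules of $\bigoplus_jD_{\mu_j}$. The torus $\mathbb T=\Gm^2\times\Gm^r$, which scales $x$, $y$ and the summands, acts on $\cQ$. Its weight spaces on $\bigoplus_jD_{\mu_j}$ are lines, so the fixed points are finite in number and rational.

\subsection{The case $w^2=0$}
Extend each $c$ by zero on $wU$. Then $cw=wc=0$, so $1+c$ acts on $\cH$ and $\mathcal P\simeq\Hom(A,wU)\times\cQ$. Thus $\cQ$ is smooth and projective. By the Bia\l ynicki-Birula theorem, which holds over any field \cite[\S3]{Bro}, the attracting cells of a generic one-parameter subgroup of $\mathbb T$ pave $\cQ$.

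Consider $\tau(V)=V_0\cap wU$, a map from $\cH$ to a Grassmannian of $wU$. It is invariant under every $1+c$. Under $wU\simeq U/A$, its restriction to $\cQ$ takes a submodule of $\bigoplus_jD_{\mu_j}$ to its part of degree $0$, so it is $\mathbb T$-equivariant. Let $\Omega$ be an attracting cell of the Grassmannian. Then $\tau^{-1}(\Omega)\cap\cQ$ is a locally closed union of cells.

Since $\Omega$ is a Schubert cell, its points have a common complement $C\subseteq wU$. Each $V\in\tau^{-1}(\Omega)$ contains $(1+c)A$ for a unique $c\in\Hom(A,C)$, which depends regularly on $V$. Therefore $V\mapsto(c,(1-c)V)$ is an isomorphism
\[
\tau^{-1}(\Omega)\simeq\Hom(A,C)\times\bigl(\tau^{-1}(\Omega)\cap\cQ\bigr).
\]
The sets $\tau^{-1}(\Omega)$ stratify $\cH$, so $\cH$ is paved.

\subsection{The case $\k=\C$}
Now $\cQ$ may be singular, but it is still paved (compare \cite[\S6]{O2}). Indeed, graded duality identifies its points with the graded quotients of a graded free $S$-module of rank $r$ that have a fixed, finitely supported Hilbert function. So $\cQ$ is open and closed in the fixed locus of a one-parameter subgroup of $\mathbb T$ on the punctual Quot scheme of $\C[\![x,y]\!]^r$. That scheme is paved by Bia\l ynicki-Birula cells of the smooth moduli space of framed sheaves \cite[\S3]{NY}. Each cell is a linear representation of $\mathbb T$, so the fixed locus is paved too.

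Let $\gamma_t$ act on $w^iA$ by $t^i$. The action $c\mapsto\gamma_tc$ contracts $\Hom(A,wU)$ to $0$. We have
\[
\gamma_tw=tw\gamma_t,\qquad\gamma_t(1+c)A=(1+\gamma_tc)A.
\]
So the numbers \eqref{eq:krylov} for the subspace $(1+c)A$ are constant along each orbit. By Lemma~\ref{lem:planar}, along an orbit the graded modules $U[u]/S(1+c)A$ form a flat family with isomorphic fibers. Such a family is analytically locally constant, because orbit maps of complex algebraic groups are submersions. Hence $\pi$ is a fiber bundle over each orbit.

It follows that $R\pi_*\Z$ is conic for the contracting action of $\mathbb R_{>0}$, which is topologically conjugate to scalar multiplication. The global sections of a conic complex agree with its stalk at the origin \cite[Proposition 3.7.5]{KS}. Thus the pullbacks
\[
H^*(\cH,\Z)\longrightarrow H^*(\mathcal P,\Z)\longrightarrow H^*(\cQ,\Z)
\]
are isomorphisms of mixed Hodge structures. Since $\cH$ is smooth, Poincar\'e duality shows that it is even. \qed

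\section{From flags to Quot schemes and proof of Theorems~\ref{thm:paving}, \ref{thm:even} and \ref{thm:free}(a)}

\begin{proposition}\label{prop:step}
Let $M\subseteq\tR^n$ be an $R'$-submodule of finite colength. Suppose that each $\Quot^{R'}_l(M)$ has a paving such that the Jordan type of $w$ on $\Lambda/u\Lambda$ is constant as $\Lambda$ ranges over a cell. Then $\Quot^R_m(M)$ has a stratification in which $L\mapsto R'L$ sends each stratum into one cell. The strata can be taken to be affine spaces if $d\leq2$, and to be even if $\k=\C$.
\end{proposition}
\begin{proof}
First stratify by the colength of $R'L$. On each stratum $R'L$ is the image of a bundle map of constant rank, so $L\mapsto R'L$ is a morphism. Next stratify by the cell $Y$ containing $\Lambda=R'L$, and then by the dimension vector $\bn$ of $\init(L)$.

On the bundle $\Lambda/u\Lambda$ over $Y$, the sheaves $\ker w^i/(\ker w^{i-1}+w\ker w^{i+1})$ are vector bundles, hence free. Lifting their bases gives a Jordan basis. So Proposition~\ref{prop:lift} applies, and each stratum is an affine bundle over $Y\times\cH_\bn(U)$. Over $\C$ it is even by Theorem~\ref{thm:H}.

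If $d\leq2$, the local algebra $R'/uR'$ has dimension at most $2$, so $w^2=0$ on $U$. Then $Y\times\cH_\bn(U)$ is paved, and the preimage of each cell is an affine space by Proposition~\ref{prop:lift}.
\end{proof}

\subsection{Double points}
Let $z=T^2+\cdots$, so that $\tR=\k[\![z]\!]\oplus\k[\![z]\!]T$. The branches containing $z$ are the rings $R_j=\k[\![z,z^jT]\!]$ for $j\geq0$. Every branch of multiplicity at most $2$ has this form. For the generators $x=z$ and $y=z(1+z^jT)$ of $R_{j+1}$ we have $a=b=1$, $d=2$ and $R'=R_j$.

Call a paving of a Quot scheme over $R_j$ \textbf{adapted} if the numbers $\dim R_iL/L$, for $i<j$, are constant on each cell. By Bass \cite[\S7]{Bas}, every finitely generated torsion-free $R_j$-module has the form $L\simeq\bigoplus_{k\leq j}R_k^{m_k}$. Since
\[
\dim R_iL/L=\sum_{k>i}(k-i)m_k,
\]
these numbers and the rank determine the $m_k$. So the isomorphism type of $L$ is constant on the geometric points of an adapted cell. In particular, an adapted paving satisfies the hypothesis of Proposition~\ref{prop:step} for any generators $u,w$ of $R_j$.

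Applying the proposition to $R_{j+1}\subset R_j$, we obtain the following induction step: adapted pavings of all $\Quot_m^{R_j}(M)$ give adapted pavings of all $\Quot_m^{R_{j+1}}(M)$.

\begin{proof}[Proof of Theorems~\ref{thm:paving} and~\ref{thm:even} and Corollary~\ref{cor:betti}]
Iwahori orbits pave $\Quot^{\tR}_m(\tR^n)$. By induction, $\Quot^{R_j}_m(\tR^n)$ has an adapted paving for every $j$. If $\min(d,e)\leq2$, then $R'$ is one of the $R_j$, and Proposition~\ref{prop:step} gives both theorems.

The open subset $E_m$ is a union of the resulting strata, so it is even. The Hodge--Deligne polynomial of an even variety records its Betti numbers, which proves the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(a)]
We construct adapted pavings of all $\Quot_m^{R_j}(R_j^n)$ by induction on $j$, the case $j=0$ being known. Let $R=R_{j+1}$. Its maximal ideal is $\mathfrak n=zR_j\simeq R_j$. By the induction step above, all $\Quot^R_l(\mathfrak n^{\oplus k})$ have adapted pavings.

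Stratify $\Quot^R_m(R^n)$ by the Schubert cell containing the image of $L$ in $\k^n$. Translating by $\GL_n(\k)$ identifies each stratum with the product of that cell and the locus where the image is $\k^r\oplus0$. On this locus $L$ surjects onto $R^r$. It is determined by its kernel $L'\subseteq\mathfrak n^{\oplus(n-r)}$ and an arbitrary map $R^r\to\mathfrak n^{\oplus(n-r)}/L'$. So the locus is a vector bundle over $\Quot^R_{m-n+r}(\mathfrak n^{\oplus(n-r)})$. The induced paving is adapted because $L\simeq R^r\oplus L'$.
\end{proof}

\section{Closed walks of length seven and proof of Theorem~\ref{thm:pairs}}

From now on $w=0$, varieties are defined over $\Fq$, and cohomology is geometric $\ell$-adic cohomology.

\subsection{Defect}
By Deligne \cite[\S3.3]{Del}, the Frobenius weights on $H^i_c(Y)$ are integers $\omega$ with $0\leq\omega\leq i$. We say that a class of weight $\omega$ in $H_c^i(Y)$ has \textbf{defect} $i-\omega$. Let $\df Y$ be the largest defect that occurs, with $\df\varnothing=-\infty$. A nonempty projective variety is pure exactly when its defect is $0$.

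\begin{lemma}\label{lem:defect}~
\begin{enumerate}
\item Let $Z\subseteq Y$ be closed with complement $O$. Then $\df Y\leq\max(\df Z,\df O)$, with equality unless $\df O=\df Z+1$.
\item If $Y$ maps $\GL_r$-equivariantly to a partial flag variety of $\GL_r$, then $Y$ and the fiber have the same defect.
\item Defect is additive on products and $\df\GL_r=r$. A $\GL_r$-torsor over $Y$ has defect at most $\df Y+r$.
\item Let $\partial:E_0\to E_1$ be a map of vector bundles over a variety. The subvarieties $\ker\partial\subseteq E_0$ and $\ker\partial^*\subseteq E_1^*$ have the same defect.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), all maps in the long exact sequence preserve weights. The connecting map $H^i_c(Z)\to H_c^{i+1}(O)$ raises the defect by one, and the other maps preserve it. Part (b) follows, since the map is a product over each Schubert cell and the zero-dimensional cell is closed.

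Part (c) follows from the K\"unneth formula and the Leray spectral sequence. Indeed, $H^*(\GL_r)$ is an exterior algebra on classes of degree $2i-1$ and weight $2i$, for $1\leq i\leq r$.

Part (d) is the standard Fourier transform argument \cite[\S1.2]{Lau}. Take the Artin--Schreier sheaf of the function $\langle\partial s,s'\rangle$ on $E_0\oplus E_1^*$. Its direct images with compact support on $E_0$ and on $E_1^*$ are the constant sheaves on the two kernels, up to operations $[-2k](-k)$. These operations preserve the defect.
\end{proof}

\subsection{The dimension vectors}
Through $(i,j)\mapsto ia+jb$, a cylindric flag is a family of subspaces indexed by $\Z^2$, increasing in both indices and periodic under $(b,-a)$. Since $a,b\geq14$, there are nondecreasing surjections $\alpha,\beta:\Z\to\Z$ with $\alpha(i+b)=\alpha(i)+14$ and $\beta(j+a)=\beta(j)+14$. If a dimension vector is pulled back along $\alpha\times\beta$, so is every flag with that dimension vector. We may therefore work with the period $(14,-14)$.

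Read $\bn'$ and $\bn''$ from the table below. Here $t\in\Z/7$, the entries $p_t$ have dimension $1$, and the entries $l_t$ have dimension $2$. All subspaces are $0$ for $i+j<-1$ and $U$ for $i+j>3$.
\[
\begin{array}{ll|ccccc}
&i+j&-1&0&1&2&3\\ \hline
V'&i=2t&0&p_t&p_t&l_{t-1}&l_{t-1}\\
V'&i=2t+1&0&0&p_t&l_t&U\\ \hline
V''&i=2t&p_t&p_t&l_t&U&U\\
V''&i=2t+1&0&p_t&l_t&l_t&U
\end{array}
\]
The inclusions force entries with the same name to be equal. The remaining conditions are $p_t\subset l_{t-1}\cap l_t$, from $V'$, and $p_t\subset l_t\cap l_{t+1}$, from $V''$. Viewing $p_t$ and $l_t$ as points and lines of $\P^2$, we get
\[
\cW=\{(p_t,l_t)_{t\in\Z/7}:p_t\in l_{t-1}\cap l_t\cap l_{t+1}\}.
\]
Equivalently, each $B_t=(p_t,l_t)$ is a flag, and consecutive flags share their point or their line.

Flags are the edges of the point--line incidence graph, which is bipartite of girth $6$. A \textbf{walk} is a sequence of edges in which consecutive terms are equal or adjacent. Thus $\cW$ is the variety of closed walks of length $7$. Let $\cW_0\subset\cW$ be the locus where $B_0$ is a fixed flag. By Lemma~\ref{lem:defect}(b), it suffices to find a class of weight $6$ in $H^7(\cW_0)$.

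Fix a lift of $B_0$ to the universal covering tree of the incidence graph. Let $\cT\subseteq\cW_0$ consist of the walks whose lift is closed, and put $O=\cW_0\setminus\cT$.

\begin{lemma}\label{lem:tree}
The set $\cT$ is closed, and $H^7_c(O)\to H^7(\cW_0)$ is injective.
\end{lemma}
\begin{proof}
If three consecutive edges share a vertex, deleting the middle one does not change the endpoint of the lift. A closed walk in a tree shrinks to $(B_0,B_0)$ by such deletions, since one can always delete an intermediate edge farthest from $B_0$. So $\cT$ is a finite union of closed sets, one for each order of deletion.

Let $\mathcal Z$ be the variety of all walks $(B_0,\dots,B_7)$ starting at $B_0$. We pave it one step at a time. On each cell, the geodesic from the lift of $B_0$ to the lift of $B_t$ will consist of the lifts of the $B_i$ for a fixed list of indices, joined at vertices of fixed types.

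Given a cell of walks $(B_0,\dots,B_t)$, the flag $B_{t+1}$ ranges over two pencils, which are projective lines meeting at $B_t$. If the geodesic is a single edge, cut them into $\{B_t\}$ and two affine lines. Otherwise let $B^-$ be the edge before $B_t$ on the geodesic. Cut them into $\{B^-\}$, the rest of the pencil containing $B^-$, and the rest of the other pencil. Each piece is a section, or the complement of a section in a $\P^1$-bundle, so it is an affine space. The shape of the new geodesic is constant on it.

This paves $\mathcal Z$ with $\cT$ a union of cells. Hence $H_c^7(\mathcal Z\setminus\cT)=0$, and $H^6(\mathcal Z)\to H^6(\cT)$ is onto. This map factors through $H^6(\cW_0)$, so the connecting map $H^6(\cT)\to H^7_c(O)$ is zero.
\end{proof}

\begin{lemma}\label{lem:cycle}
The group $H^7_c(O)$ contains a nonzero class of weight $6$.
\end{lemma}
\begin{proof}
For a walk in $O$, choose a common vertex of each pair $B_t,B_{t+1}$. These vertices form a noncontractible closed path with at most $7$ steps. Since the graph is bipartite of girth $6$, the path is a hexagon, that is, a triangle in $\P^2$. The walk consists of its six edges and one extra edge $B_t$ through the common vertex of $B_{t-1}$ and $B_{t+1}$.

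Let $O_{t,\kappa}$ be the locus where $B_t$ can serve as the extra edge, at a vertex of type $\kappa\in\{\text{point},\text{line}\}$. It is closed in $O$, since it is defined by prescribing the type of a common vertex of each consecutive pair.

A walk lies in more than one $O_{t,\kappa}$ exactly when two consecutive flags coincide. If $B_t=B_{t+1}$, it lies in exactly two of them, $O_{t,\kappa}$ and $O_{t+1,\kappa'}$ with $\kappa'\neq\kappa$. As $7$ is odd, the fourteen sets form a single cycle with no triple intersections. Each of the fourteen double intersections is the space of triangles containing $B_0$. This is the space $\A^3$ of flags opposite to $B_0$.

If $t\neq0$, then $O_{t,\kappa}$ is a $\P^1$-bundle over $\A^3$, and its two intersections are sections. So $H^6_c(O_{t,\kappa})$ is a line, and a generator restricts to the two copies of $H^6_c(\A^3)$ with degrees $(1,1)$.

Suppose that $t=0$ and that $\kappa$ is the point type; the other type is dual. The triangle is given by distinct lines $l_1,l_{-1}$ through $p_0$ and a line not through $p_0$. Hence
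\[
O_{0,\kappa}\simeq(\P^1\times\P^1\setminus\text{diagonal})\times\A^2,
\]
and the two intersections are $l_1=l_0$ and $l_{-1}=l_0$. Again $H^6_c$ is a line. It is generated by the difference of the two rulings times the top class of $\A^2$, and this generator restricts with degrees $(1,-1)$.

Thus the Mayer--Vietoris map
\[
\bigoplus_{t,\kappa}H^6_c(O_{t,\kappa})\longrightarrow H^6_c(\A^3)^{\oplus14}
\]
is the coboundary map of a $14$-cycle with two sign changes. It has a kernel, and hence a cokernel. The cokernel has weight $6$ and embeds in $H^7_c(O)$.
\end{proof}

Lemmas~\ref{lem:tree} and~\ref{lem:cycle} give $\df\cW\geq1$, which proves Theorem~\ref{thm:pairs}.

\section{From nested flags to free modules and proof of Theorem~\ref{thm:free}(b)}\label{sec:free}

\subsection{Extensions and homomorphisms}
Let $U=U'\oplus U''$, and let $V',V''$ be cylindric flags in $U',U''$. An \textbf{extension} is a cylindric flag $V$ in $U$ whose intersection with $U'$ is $V'$ and whose image in $U''$ is $V''$. Writing each $V_i$ as the graph of a map $V''_i\to U'/V'_i$ identifies the extensions with $\ker\partial_0$. Since $w=0$, an element of $\Hom_S(V',V'')_{-a-b}$ is $u^{-a-b}$ times a linear map $U'\to U''$. So Theorem~\ref{thm:duality} and Lemma~\ref{lem:defect}(d) give the following.

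\begin{lemma}\label{lem:fourier}
Over any variety parametrizing pairs $(V',V'')$, the total space of extensions has the same defect as the total space of linear maps $\xi:U'\to U''$ with $\xi(V'_{i+a+b})\subseteq V''_i$ for all $i$.
\end{lemma}

Take $U'=U''=\Fq^3$ and the dimension vectors $\bn',\bn''$ of Theorem~\ref{thm:pairs}. Put
\[
\Xi=\{(V',V'',\xi):\xi(V'_i)\subseteq V''_i\text{ for all }i\}.
\]

\begin{lemma}\label{lem:Xi}
We have $\df\Xi\geq4$.
\end{lemma}
\begin{proof}
The locus where $\xi$ is invertible is $\GL_3\times\cW$, of defect at least $4$. By Lemma~\ref{lem:defect}(a), it suffices to show that its complement has defect at most $2$. Stratify the complement by the rank $j\leq2$ of $\xi$ and by the Schubert cells of its kernel and image. Each stratum is the product of an affine space, $\GL_j$, and a fiber $\Xi_\xi$. So it suffices to show that $\df\Xi_\xi\leq0$ for singular $\xi$.

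We reduce to varieties of the form
\[
\Theta=\{(z_1,\dots,z_k,\nu,\nu')\in(\P^1)^k\times\A^2\times\A^2:\nu\in z_i\ (i\in I),\ \nu'\in z_i\ (i\in I')\},
\]
where $\nu$, $\nu'$ or both may also be required to vanish. These are paved. Indeed, suppose that $i_0\in I\cap I'$. Over each of the two cells of $\P^1$ we can move $z_{i_0}$ to a fixed line $z$. Cut every other $\P^1$ into $\{z\}$ and $\A^1$. On each product cell, $(\nu,\nu')$ ranges over a constant subspace of $z\oplus z$. If $I\cap I'=\varnothing$, then $\Theta$ is a product, and the same argument applies to each vector separately.

Suppose that $\xi$ has rank $2$, with kernel $K$ and image $H\simeq U'/K$. Stratify $\Xi_\xi$ by the dimension vectors of $V'\cap K$ and $V''\cap H$. These determine the induced flags in the lines $K$ and $U''/H$. The pair $\xi(V')\subseteq V''\cap H$ is a system of subspaces of the plane $H$, of given dimensions and subject to inclusions. So it ranges over a power of $\P^1$, or over the empty set.

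Over this base, $V'$ and $V''$ are arbitrary extensions. Two applications of Lemma~\ref{lem:fourier} replace them by linear maps $K\to H$ and $H\to U''/H$. The first is either forced to vanish or required to land in some of the lines $z_i$. The second is either forced to vanish or required to kill some of them. Identifying $H^*$ with $H$ by a symplectic form, we obtain a variety $\Theta$.

Suppose that $\xi$ has rank at most $1$. Choose a plane $H\subseteq\ker\xi$ and a line $K\supseteq\xi(U')$. The condition $\xi(V'_i)\subseteq V''_i$ depends only on $\dim V'_i\cap H$ and $\dim V''_i\cap K$. Stratify by these numbers. Each stratum is a product of two spaces of extensions, and by Lemma~\ref{lem:fourier} each factor has the defect of a variety $\Theta$.
\end{proof}

Now let $U=\Fq^6$ and $n_i=n'_{i-a-b}+n''_i$. Shift the indices and choose $h$ so that $n_i=0$ for $i\leq0$ and $n_i=6$ for $i>h$. For $\sigma\in\{0,\dots,6\}^{\{0,\dots,h\}}$, let $Y_\sigma$ be the variety of pairs $(V,K)$, where $V$ is a cylindric flag in $U$ of dimension vector $\bn$ and $K\subseteq U$ is a subspace with
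\[
\dim U/(V_i+K)=\sigma_i\qquad(0\leq i\leq h).
\]
To give $\sigma$ is to give $\dim K$ and all $\dim V_i\cap K$. Let $\sigma^*$ correspond to $\dim K=3$ and $\dim V_i\cap K=n'_{i-a-b}$. The fiber of $Y_{\sigma^*}\to\Gr(3,6)$ is a space of extensions. Lemmas~\ref{lem:defect}(b), \ref{lem:fourier} and~\ref{lem:Xi} give
\begin{equation}\label{eq:four}
\df Y_{\sigma^*}\geq4.
\end{equation}

\subsection{A graded Quot scheme}
Put
\[
\Delta=9h+64,\qquad N_i=7^i\Delta,\qquad n^*=N_0+\dots+N_h.
\]
Let $\Gamma=\langle a,b\rangle$ and $f=ab-a-b$. Recall that $k\notin\Gamma$ if and only if $f-k\in\Gamma$. Consider
\[
F=\bigoplus_{i=0}^h(T^{i-f}R)^{N_i}\simeq R^{n^*},
\]
graded by the powers of $T$. The $i$-th block of coordinates is absent in degree $k$ exactly when $i-k\in\Gamma$.

Let $X$ be the variety of graded submodules $L\subseteq F$ with $\dim L_k=n_k$ for $k\leq h+a+b$ and $L_k=\Fq^{n^*}$ for larger $k$. They all have the same colength $m^*$. Thus $X$ is open and closed in the fixed locus of a $\Gm$-action on $\Quot^R_{m^*}(R^{n^*})$. Neither $m^*$ nor $n^*$ depends on $q$.

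Steps of sizes $a$ and $b$ connect any $a+b$ consecutive integers. So the spaces $L_{h+1},\dots,L_{h+a+b}$ all equal one six-dimensional space, which contains all the earlier $L_k$. Choosing a basis of this space gives a $\GL_6$-torsor $\cV_0\to X$. Here we write
\[
\cV_k=\bigl\{(V,\lambda):\lambda=(\lambda_i:U\to\Fq^{N_i})_{0\leq i\leq h},\ \lambda_i(V_i)=0,\ \dim\ker\lambda=k\bigr\},
\]
where $V$ is a cylindric flag in $U$ of dimension vector $\bn$. The conditions $\lambda_i(V_i)=0$ express the inclusion $L\subseteq F$.

\begin{proposition}\label{prop:X}
We have $\df\cV_0\geq7$, and hence $\df X\geq1$.
\end{proposition}
\begin{proof}
Let $Z_k$ be the variety of triples $(V,\lambda,K)$ with $\lambda_i(V_i)=0$, $\dim K=k$ and $\lambda(K)=0$. We stratify it in two ways.
\begin{enumerate}[label=(\roman*)]
\item The strata are vector bundles of rank $r(\sigma)=\Delta\sum_i7^i\sigma_i$ over the $Y_\sigma$ with $\sigma_0=6-k$.
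\item The strata are $\Gr(k,j)$-bundles over the $\cV_j$ with $j\geq k$. The stratum $\cV_k$ is open.
\end{enumerate}

The numbers $r(\sigma)$ are distinct multiples of $\Delta$, and $\dim Y_\sigma\leq9h+9$. By (i), the weights of $H_c^*(Z_k)$ lie in $[0,18h+18]$ modulo $2\Delta$. The Grassmannians in (ii) have dimension at most $9$. By descending induction on $k$, the weights of $\cV_k$, and of all the other strata of $Z_k$ in (ii), lie in $[0,18h+18+18(6-k)]$ modulo $2\Delta$. As $18h+126<2\Delta$, the Tate twists in the cohomology of these Grassmannian bundles never carry a weight across a multiple of $2\Delta$.

For the rest of the proof, keep only the weights in the interval $[2r(\sigma^*),2r(\sigma^*)+2\Delta)$. By (i), $Z_k$ has no such cohomology for $k\neq3$, and that of $Z_3$ is a shift and twist of $H_c^*(Y_{\sigma^*})$. By (ii), $\cV_6$, $\cV_5$ and $\cV_4$ have none, and $H_c^*(\cV_3)=H_c^*(Z_3)$. For $k\leq2$ we get
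\begin{equation}\label{eq:shift}
H^{i+1}_c(\cV_k)\simeq H^i_c(Z_k\setminus\cV_k).
\end{equation}

Define the \emph{leading pair} of a variety to be the lexicographically largest pair (defect, weight) that occurs in this range. Let $(\epsilon,\omega)$ be the leading pair of $\cV_3$. By \eqref{eq:four}, $\epsilon\geq4$. A class on an open subset can be cancelled only by a class on the closed complement with the same weight and with defect one less. We apply \eqref{eq:shift} three times, ignoring the strata over $\cV_4$, $\cV_5$ and $\cV_6$.
\begin{itemize}
\item $Z_2\setminus\cV_2$ is a $\P^2$-bundle over $\cV_3$. So $\cV_2$ has leading pair $(\epsilon+1,\omega+4)$.
\item $Z_1\setminus\cV_1$ has as open part a $\P^1$-bundle over $\cV_2$, with leading pair $(\epsilon+1,\omega+6)$. Its closed part is a $\P^2$-bundle over $\cV_3$, with leading pair $(\epsilon,\omega+4)$. The pair $(\epsilon,\omega+6)$ does not occur there, so the leading class survives. Thus $\cV_1$ has leading pair $(\epsilon+2,\omega+6)$.
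\item $Z_0\setminus\cV_0$ has open part $\cV_1$, and every pair on its closed part is at most $(\epsilon+1,\omega+4)$. So $\cV_0$ has leading pair $(\epsilon+3,\omega+6)$.
\end{itemize}
Hence $\df\cV_0\geq7$, and Lemma~\ref{lem:defect}(c) gives $\df X\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(b)]
Let a split torus $\mathbb T$ act linearly on a projective variety $Y$ without odd cohomology. The Leray spectral sequence degenerates, so $H^*_{\mathbb T}(Y)$ is free over $H^*(B\mathbb T)$, lies in even degrees, and surjects onto $H^*(Y)$. By the localization theorem, it embeds in $H^*(Y^{\mathbb T})\otimes H^*(B\mathbb T)$ with torsion cokernel. Hence $Y^{\mathbb T}$ has no odd cohomology. If $Y^{\mathbb T}$ is finite, it also follows that $Y$ is pure.

Let $m\geq m^*$ and $n>n^*$, and suppose that $\Quot^R_m(R^n)$ has no odd cohomology. Scale the last $n-n^*$ summands. The fixed locus has the open and closed subset
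\[
\Quot^R_{m^*}(R^{n^*})\times\Quot^R_{m-m^*}(R^{n-n^*}),
\]
whose second factor is nonempty. So the first factor has no odd cohomology, and neither does $X$. The diagonal torus $\Gm^{n^*}$ acts on $X$ with finitely many fixed points, so $X$ is pure. This contradicts Proposition~\ref{prop:X}.

This proves the theorem in every positive characteristic, with $N=\max(m^*,n^*+1)$. The Quot scheme is projective over $\Z$, so its Betti numbers in characteristic zero agree with those in almost all positive characteristics.
\end{proof}

\section{Further discussions and future directions}\label{sec:further}

\subsection{The free module}
Theorem~\ref{thm:free} leaves open the torus knots with $3\leq\min(a,b)\leq13$. The number $14$ comes from the table in \S7, and we have no reason to think that it is sharp. The rank $n^*$ is also far from optimized.

The odd class of Lemma~\ref{lem:cycle} is of Tate type. Our argument therefore does not answer the question in \cite{HJO} of whether $\Quot^R_m(R^n)$ has polynomial point counts for all torus knots. It does show that, in the range of Theorem~\ref{thm:free}(b), such a polynomial cannot be the Poincar\'e polynomial.

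\subsection{The normalization}
We have not upgraded Theorem~\ref{thm:even} to a paving when $d\geq3$. By the proof of Proposition~\ref{prop:step}, it would suffice to pave $\cH_\bn(U)$ for every nilpotent $w$.

When $R'$ has multiplicity at least $3$, our method stops, because we no longer control the Jordan type of $w$ along the cells. Some hypothesis on $R$ is probably needed: Su \cite{Su} has shown that the knot of the branch $(32;56,115)$ has odd Khovanov--Rozansky homology.

\end{document}
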